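# Chiral symmetry beyond BCS and a sharp theorem on the $q\bar q$ content of broad scalars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recall what chiral symmetry implies for scalar mesons of zero width. We then study the scalar–$\pi\pi$ vertex with all meson loops included, using unitarity and analyticity. We prove an inequality between the mass, the width and the $q\bar q$ content of an isoscalar scalar of arbitrary width, and show that its constants are optimal. A light and broad scalar need not have a small $q\bar q$ content. Its content must instead be close to that of the chiral partner of the pion.

## 1. Introduction: scalar mesons and chiral symmetry at BCS

At the BCS or ladder level, a scalar meson is a real pole with a mass $M$, a coupling $f$ to $q\bar q$ and a coupling $g$ to $\pi\pi$. Bicudo [1,2] added one meson loop to the mass gap equation and required that chiral symmetry remain broken. He concluded that an $I=0$ scalar cannot have a small $M$ together with large $f$ and large $g$.

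That statement is qualitative and rests on one loop. Moreover, at zero momentum the scalars couple to two pions through the sum $\sum_n f_ng_n/M_n^2$. The soft-pion theorem fixes this sum whatever the spectrum, and its terms can have either sign. A limit on the sum therefore does not limit any one meson.

At zero width more is known:

- The sum rule of Adler and Weisberger bounds $\Gamma/M^3$, as developed by Weinberg [3].
- Tree-level models with several scalar doublets obey related sum rules, found by Gunion, Haber and Wudka and by Bento *et al.* [4].
- Albert, Kosva and Rastelli [5] combined form factors with positivity at $N_c=\infty$, in the vector channel.

These results do not apply to the $f_0(500)$, whose width exceeds its mass [6]. At finite width:

- Lellouch *et al.* and Caprini [7] used Okubo's method to constrain the scalar form factor and the quark masses.
- Karateev, Kuhn and Penedones [8] wrote unitarity as the positivity of a Gram matrix, which He and Kruczenski [9] apply numerically to QCD.
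- Moussallam [10] related the $q\bar q$ coupling of a pole to the form factor, and computed it with two coupled channels.
- Nagahiro and Hosaka [11] computed the elementary component of the $\sigma$ in a unitarized sigma model. It is complex, and its modulus can exceed 1.

Van Beveren *et al.* [12] have argued within models that the $\sigma$ is the chiral partner of the pion.

Here we associate a normalizable state with a pole of any width, and compute exactly its angle $\Theta$ with the chiral partner of the pion. This angle limits how much their $q\bar q$ contents can differ. We take the Gram matrix from [8], the residue relation from [10], and the use of analytic test functions from the method of [7]. To our knowledge the pole state, the formula for $\Theta$ and the optimal finite-width inequality are new.

## 2. Revisiting the scalar–$\pi\pi$ vertex beyond BCS

### Assumptions

Let $t(s)$ be the $I=0$ S-wave $\pi\pi$ amplitude, with

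$$S=1+2i\kappa t,\qquad \kappa=\sqrt{1-4m_\pi^2/s}.$$

Let $\Phi$ be a Hermitian isoscalar scalar operator, which we call the $q\bar q$ field. Its spectral density is $\rho$, and for now we take $N=\int\rho\,ds$ finite. The local QCD density is treated below. The form factor is normalized by

$$F(s)\,\delta^{ab}=\sqrt{3/32\pi}\;\langle\pi^a\pi^b,\text{out}|\Phi|0\rangle .$$

Subscripts $\pm$ denote values above and below the cut. We assume the following.

**(A) Unitarity.** There is no stable scalar, and the $I=0$ scalar states form a Hilbert space $\int^\oplus\mathcal H_s\,ds$. Each $\mathcal H_s$ contains the two-pion unit vectors $|\text{in}\rangle$, $|\text{out}\rangle$ and the component $|\Phi\rangle$ of $\Phi|0\rangle$. Their products are

$$\langle\text{out}|\text{in}\rangle=S,\quad \langle\Phi|\Phi\rangle=\rho,\quad \langle\text{out}|\Phi\rangle=\sqrt{\kappa/\pi}\,F_+,\quad \langle\text{in}|\Phi\rangle=\sqrt{\kappa/\pi}\,F_- .\tag{1}$$

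Any number of inelastic channels is allowed.

**(B) Analyticity.** $F$ is real analytic off the cut $R=[4m_\pi^2,\infty)$, bounded near threshold, and $O(|s|^{-\epsilon})$ at infinity. The amplitude $t$ is real analytic off $R$ and the left-hand cut $(-\infty,0]$.

**(C) Adler zero.** $t(s_A)=0$ for some $0<s_A<4m_\pi^2$, with slope $T=t'(s_A)>0$. At leading chiral order $s_A=m_\pi^2/2$ and $T=1/(16\pi f_\pi^2)$ [13].

**(D) Resonance.** $S(z)=0$ at $z=(M+i\Gamma/2)^2$.

On the second sheet the amplitudes are $t/S\simeq g^2/(z-s)$ and $F/S\simeq fg/(z-s)$. Hence [10]

$$r\equiv\frac fg=\frac{F(z)}{t(z)},\qquad \frac1{t(z)}=-2i\kappa(z).\tag{2}$$

Two variants need no change in the proofs:

- In the chiral limit $s_A=0$. Then $F(0)$ and $T=\lim t/s$ are limits, which we assume to exist, and a small circle replaces the residue at $s_A$.
- In a quark model with a vertex form factor, we include its square in $\kappa$ and remove it from $t$ and $F$.

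### Two scalar states

For a function $h$ meromorphic off $R$, define the state

$$\langle h|=\int_R ds\;\frac{h_+\langle\text{out}|-h_-\langle\text{in}|}{2i\sqrt{\pi\kappa}} .\tag{3}$$

By (1) and Cauchy's theorem, if $hF$ falls faster than $1/|s|$,

$$\langle h|\Phi\rangle=\frac1{2\pi i}\int_R(h_+F_+-h_-F_-)\,ds=\sum\operatorname{Res}(hF).\tag{4}$$

Write $k^*(s)=\overline{k(\bar s)}$. Inserting $S=1+2i\kappa t_+$ and $\bar S=1-2i\kappa t_-$ gives

$$\langle h|k\rangle=\int_R ds\left[\frac{(h_+-h_-)\overline{(k_+-k_-)}}{4\pi\kappa}+\frac{(hk^*t)_+-(hk^*t)_-}{2\pi i}\right].\tag{5}$$

Let $J(s)$ be the two-pion loop function, analytic off $R$, with $\operatorname{Im}J_+=\kappa$. Its subtraction constant will drop out. Its second-sheet value at the pole is

$$a=J(z)-2i\kappa(z),\qquad D\equiv-\operatorname{Im}a=2\operatorname{Re}\kappa(z)-\operatorname{Im}J(z).\tag{6}$$

For the relativistic phase space $D>0$. Indeed $\operatorname{Re}\kappa$ is positive and harmonic in the upper half-plane, so it dominates $\operatorname{Im}J$, the Poisson integral of its boundary values on $R$.

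We choose

$$h_0=\frac1{s-s_A},\qquad h_1=\frac{a-J(s)}{s-z}.\tag{7}$$

Equation (2) says that $(a-J(z))\,t(z)=1$. So (4) gives

$$\langle h_0|\Phi\rangle=F(s_A),\qquad \langle h_1|\Phi\rangle=r .\tag{8}$$

The products $G_{ij}=\langle h_i|h_j\rangle$ follow from (5), with $t$ and $J$ taken above the cut:

$$
\begin{aligned}
G_{00}&=\frac1\pi\int_R\frac{\operatorname{Im}t}{(s-s_A)^2}\,ds,\\
G_{10}&=\frac1\pi\int_R\frac{a\operatorname{Im}t-\operatorname{Im}(Jt)}{(s-z)(s-s_A)}\,ds,\\
G_{11}&=\frac1\pi\int_R\frac{\kappa+\operatorname{Im}[(a-J)(\bar a-J)\,t]}{|s-z|^2}\,ds .
\end{aligned}\tag{9}
$$

They converge because $|t|\le1/\kappa$ and $J=O(\ln s)$. They depend only on $\pi\pi$ scattering and not on $\Phi$.

Let $|\chi\rangle$ and $|\sigma\rangle$ be the unit vectors along $|h_0\rangle$ and $|h_1\rangle$. Their $q\bar q$ contents and the angle between them are

$$Z_\chi=\frac{F(s_A)^2}{NG_{00}}=\cos^2\theta_\chi,\qquad Z_\sigma=\frac{|f/g|^2}{NG_{11}}=\cos^2\theta_\sigma,\qquad \cos\Theta=\frac{|G_{10}|}{\sqrt{G_{00}G_{11}}},\tag{10}$$

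with all angles in $[0,\pi/2]$.

**The state $|\chi\rangle$ is the chiral partner of the pion.** Suppose $\Phi$ and $\Phi_5^a$ form a chiral $(\frac12,\frac12)$ multiplet. In the chiral limit the soft-pion theorem gives $|\langle\pi|\Phi|\pi\rangle|=|\langle0|\Phi_5|\pi\rangle|/f_\pi$. Therefore

$$Z_\chi=\frac{Z_\pi}{\gamma_0},\qquad Z_\pi=\frac{|\langle0|\Phi_5|\pi\rangle|^2}{N},\qquad \gamma_0=\frac{32\pi f_\pi^2}{3}\,G_{00}.\tag{11}$$

Here $Z_\pi$ is the $q\bar q$ weight of the pion, and $\gamma_0$ is the contribution of the isoscalar S wave to the Adler–Weisberger sum rule.

**The state $|\sigma\rangle$ represents the pole.** By (8), its overlap with every such operator is proportional to that operator's pole coupling. We show below that $Z_\sigma$ reduces to the usual $f^2/N$ for a narrow resonance. In coupled-channel models it is the $q\bar q$ fraction of the compact part of the Gamow state. It lies in $[0,1]$ at any width.

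**The local QCD density.** For $\bar uu+\bar dd$ the norm $N$ diverges, so a resolution $Q$ is needed. Multiply the component of mass $\sqrt s$ by $w(s)=(1+s/Q^2)^{-2}$. The norm $N=\int w^2\rho\,ds$ is then a finite moment of the Euclidean correlator, and $F$ need only be $O(|s|^{2-\epsilon})$. Equation (4) applied to $wF$ replaces (8) by

$$w(s_A)F(s_A)+Q^4(h_0F)'(-Q^2),\qquad w(z)\,r+Q^4(h_1F)'(-Q^2).\tag{12}$$

The $G_{ij}$ are unchanged. Everything below therefore holds for the QCD density, with the overlaps (12) in place of (8).

### The angle in terms of the mass and the width

Suppose also that $t=O(|s|^{1-\epsilon})$, and that the left-hand cut integrals

$$L_{ij}=\frac1\pi\int_{-\infty}^0h_i\bar h_j\operatorname{Im}t\;ds\tag{13}$$

converge absolutely. Closing the contour in the second term of (5) gives $\sum\operatorname{Res}(h_ih_j^*t)-L_{ij}$. The residues are as follows.

- For $h_0^2t$, the residue at $s_A$ is $T$.
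- For $h_1h_0t$, the Adler zero removes the pole at $s_A$, and the residue at $z$ is $1/(z-s_A)$.
- For $h_1h_1^*t$, the residues at $z$ and $\bar z$ add up to $\operatorname{Im}[\bar a-J(z)]/\operatorname{Im}z$.

The first term of (5) contributes only to $G_{11}$. There it equals $\frac1\pi\int_R\kappa\,|s-z|^{-2}ds=\operatorname{Im}J(z)/\operatorname{Im}z$, which cancels the $J$ in the last residue. We obtain the exact identity

$$G=G^0-L,\qquad G^0_{00}=T,\qquad G^0_{10}=\frac1{z-s_A},\qquad G^0_{11}=\frac{D}{M\Gamma}.\tag{14}$$

The matrix $G^0$ involves only the pole position and the Adler zero. The squared cosine that it defines is

$$x=\frac{M\Gamma}{T\,D\,|z-s_A|^2}.\tag{15}$$

For massless pointlike pions $D=1+\frac2\pi\arctan\frac{\Gamma}{2M}$, so that

$$x=\frac{M\Gamma}{T\,(M^2+\Gamma^2/4)^2\left(1+\frac2\pi\arctan\frac\Gamma{2M}\right)}.\tag{16}$$

For a narrow resonance $D\to\kappa$, and $G^0_{11}\to\kappa/M\Gamma=1/g^2$ dominates over $L_{11}$. This gives $Z_\sigma\to f^2/N$, as announced.

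To control a left-hand cut of either sign, put

$$\lambda_i=\frac1{\pi G^0_{ii}}\int_{-\infty}^0|h_i|^2\,|\operatorname{Im}t|\,ds .$$

Then $G_{ii}\le(1+\lambda_i)G^0_{ii}$. By Cauchy–Schwarz, $|L_{10}|^2\le\lambda_0\lambda_1G^0_{00}G^0_{11}$. Hence

$$\cos\Theta\ \ge\ \frac{\sqrt x-\sqrt{\lambda_0\lambda_1}}{\sqrt{(1+\lambda_0)(1+\lambda_1)}} .\tag{17}$$

## 3. A theorem on the mass, width and $q\bar q$ content of a scalar pole

Split $|\sigma\rangle$ and $|\chi\rangle$ into their parts along $\Phi|0\rangle$ and orthogonal to it. Cauchy–Schwarz for the orthogonal parts gives

$$\cos(\theta_\sigma+\theta_\chi)\le|\langle\sigma|\chi\rangle|\le\cos(\theta_\sigma-\theta_\chi).$$

This is the elementary geometry used by Landau and Pollak and by Buzano [14]. It implies $\theta_\sigma+\Theta\ge\theta_\chi$, and therefore

$$2\cos\theta_\sigma\cos\Theta\le1+\cos(\theta_\sigma+\Theta)\le1+\cos\theta_\chi .$$

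Only the positivity of the $3\times3$ Gram matrix of $\Phi|0\rangle,|h_0\rangle,|h_1\rangle$ was used. Adding a positive semidefinite $L$ to its block $G$ preserves that positivity, so in that case $G^0$ may replace $G$. We have proved the following.

**Theorem.** *Under (A)–(D), for a pole of any width,*

$$|\theta_\sigma-\theta_\chi|\le\Theta\le\theta_\sigma+\theta_\chi ,\tag{18}$$

*where $\Theta$ is given by the $\pi\pi$ integrals (9). Under the conditions stated with (13), $\Theta$ also obeys (17).*

*If $L=0$, or more generally if $L$ is positive semidefinite, the same holds with $G^0$ in place of $G$ in (10). Then $\cos^2\Theta=x$, and*

$$\boxed{\ \frac{M\Gamma}{T\,D\,|z-s_A|^2}\ \le\ \cos^2(\theta_\sigma-\theta_\chi)\ }\tag{19}$$

*In that case one also has*

$$\left|\frac fg\right|\frac{M\Gamma}{D\,|z-s_A|}\ \le\ \frac{|F(s_A)|+\sqrt{NT}}{2}.\tag{20}$$

For a narrow resonance the left side of (20) is $|fg|/(M^2-s_A)$. So (20) is the statement of [1], now with an explicit constant, for each pole separately, and without a loop expansion.

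Inequality (18) contains more information. The identities for $\cos^2\theta_\sigma\mp\cos^2\theta_\chi$ give

$$|Z_\sigma-Z_\chi|\le\sin\Theta,\qquad Z_\sigma+Z_\chi\le1+\cos\Theta .\tag{21}$$

The first inequality in (18) also holds, by the same proof, when the two contents are weights in any subspace, such as the whole $q\bar q$ sector of a model.

### The constants are optimal at every width

Take any $z=|z|e^{i\varphi}$ with $0<\varphi<\pi$. Let $m_\pi=0$, and choose the vertex form factor so that $\kappa(s)=|z|/(|z|+s)$. Then

$$J(s)=\frac{|z|\ln(-|z|/s)}{\pi(|z|+s)},\qquad a=-i\,\frac{(1+\varphi/\pi)\,e^{-i\varphi/2}}{2\cos(\varphi/2)} .$$

Thus $D>0$ and $\operatorname{Im}(za)<0$. By choosing $T$ we can give $x$ any value in $(0,1]$.

Consider bare scalars with distinct squared masses $y_i>0$. Let $v$ and $u$ be real unit vectors, with all $v_i\ne0$. They give the directions of the condensate and of the $q\bar q$ field. The $s$-channel tree amplitudes of the corresponding linear sigma model are

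$$K(s)=Ts\sum_i\frac{v_i^2y_i}{y_i-s},\qquad F_0(s)=\sqrt T\sum_i\frac{u_iv_iy_i}{y_i-s}.$$

Summing the $\pi\pi$ loops to all orders gives the amplitude, the form factor and the propagator of $\Phi$:

$$t=\frac K{1-JK},\qquad F=\frac{F_0}{1-JK},\qquad \Pi=\sum_i\frac{u_i^2}{y_i-s}+\frac{JF_0^2}{1-JK}.\tag{22}$$

These functions have no first-sheet poles:

- For $\operatorname{Im}s>0$ we have $\operatorname{Im}(1/K-J)<0$.
- For $s<0$ we have $K<0<J$, so there is no tachyon.
- The poles at $s=y_i$ cancel.

On the cut, $\operatorname{Im}t=\kappa|t|^2$, $F_+=SF_-$ and $\operatorname{Im}\Pi=\kappa|F|^2$. At infinity $\Pi\simeq-1/s$. So (A)–(C) hold, with $N=1$ and $L=0$.

Put $c(y)=y/(y-z)$ and $e_i=v_ic(y_i)$. The vector $e$ is the compact part of the Gamow state. Condition (D) reads $K(z)=1/a$, that is,

$$v\cdot e=\sum_iv_i^2c(y_i)=\omega,\qquad \omega\equiv\frac1{Tza}.\tag{23}$$

The map $c$ sends the real axis to the circle $|c|^2\operatorname{Im}z=\operatorname{Im}(zc)$. It sends $y>0$ to the part of this circle in the upper half-plane, and $c(0)=0$. It follows that

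$$\|e\|^2=\frac{\operatorname{Im}(z\omega)}{\operatorname{Im}z}=\frac{D}{T|a|^2M\Gamma}.$$

Using $F(0)=\sqrt T\,u\cdot v$ and $r=a\sqrt T\,u\cdot e$, we find

$$Z_\chi=(u\cdot v)^2,\qquad Z_\sigma=\frac{|u\cdot e|^2}{\|e\|^2},\qquad x=\frac{|\omega|^2}{\|e\|^2}.\tag{24}$$

We have $\operatorname{Im}\omega>0$ because $\operatorname{Im}(za)<0$. By (24), $\omega$ is on the circle if $x=1$ and inside it if $x<1$.

**Case $x=1$.** One bare state with $c(y_1)=\omega$ solves (23), and $Z_\sigma=Z_\chi=1$. This is a stable chiral model whose scalar has maximal $q\bar q$ content and an arbitrary ratio $\Gamma/M$. Hence a small mass and a large width cannot by themselves force a small $q\bar q$ content.

**Case $x<1$.** Take $y_1$ small. The line from $c(y_1)$ through $\omega$ meets the circle again at a point $c(y_2)$. As $y_1\to0$, this point tends to the point of the circle on the ray from $0$ through $\omega$, so $y_2$ has a finite positive limit.

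Since $\omega$ lies between $c(y_1)$ and $c(y_2)$, there are positive weights $v_1^2+v_2^2=1$ that solve (23). In the limit $e_1\to0$. Up to a phase, $e/\|e\|$ then tends to the real vector $(0,1)$, which makes the angle $\Theta$ with $v$.

Now rotate $u$ from $v$ by any prescribed angle $\theta_\chi$.

- Rotating towards $e$ gives $\theta_\sigma\to|\theta_\chi-\Theta|$.
- Rotating away from $e$ gives $\theta_\sigma\to\theta_\chi+\Theta$, when this is at most $\pi/2$.

Thus every boundary of (18) is approached, for every ratio $\Gamma/M$. The choice $\theta_\chi=2\Theta$, with $x\ge\frac12$, approaches equality in (20).

### A version that needs nothing about the left-hand cut

For the relativistic phase space, a resonance can also be specified on the real axis. Suppose $\operatorname{Re}S\le0$ on $[s_-,s_+]$. In the elastic case this means that the phase shift lies between $45^\circ$ and $135^\circ$. Define

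$$M_r^2=\sqrt{s_+s_-},\qquad M_r\Gamma_r=\tfrac12(s_+-s_-).$$

Take $\Lambda^2\ge s_+$, and replace $|\sigma\rangle$ by the normalized part of $|\chi\rangle$ with $s<\Lambda^2$. Its angle $\Theta_\Lambda$ with $|\chi\rangle$ has $\tan^2\Theta_\Lambda$ equal to the ratio of the parts of $G_{00}$ above and below $\Lambda^2$.

Now $\operatorname{Im}t=(1-\operatorname{Re}S)/2\kappa$. This is at least $\frac12$ on $[s_-,s_+]$ and at most $1/\kappa(\Lambda^2)$ above $\Lambda^2$. Integrating,

$$\tan^2\Theta_\Lambda\le\frac{M_r^3}{\Gamma_r\,\kappa(\Lambda^2)\,(\Lambda^2-s_A)} .\tag{25}$$

Inequality (18) holds for this wave packet, with $\Theta_\Lambda$ in place of $\Theta$. In particular, if $\theta_\chi+\Theta_\Lambda\le\pi/2$, the states below $\Lambda^2$ carry at least a fraction $\cos^2(\theta_\chi+\Theta_\Lambda)$ of $N$. Making the resonance lighter and broader strengthens this lower bound on the low-energy $q\bar q$ weight.

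### The zero-width limit and the physical pole

At $N_c=\infty$ in the chiral limit, $|\sigma\rangle$ is a one-particle state and $G_{00}=\sum_n\Gamma_n/M_n^3$. There are no $I=2$ resonances, so the Adler–Weisberger sum rule gives $\gamma_0\le1$ [3]. Raising $\gamma_0$ to 1 preserves the positivity of the Gram matrix, and (18) gives

$$\Gamma\le\frac{3M^3}{32\pi f_\pi^2}\cos^2(\theta_\sigma-\theta_\pi),\qquad \cos^2\theta_\pi=Z_\pi .\tag{26}$$

This agrees with the known tree-level geometry of multi-doublet models [4], and we quote it as a check. In the same limit, a scalar with $M=1$ GeV and $\Gamma\le100$ MeV, like the one in [1], has $Z_\sigma+Z_\pi\le1.17$ by (21).

For the $f_0(500)$, take $M=441$ MeV and $\Gamma=544$ MeV [6], with $m_\pi=139.6$ MeV, $f_\pi=92.2$ MeV, and the leading-order $s_A$ and $T$. Using $J=\frac\kappa\pi\ln\frac{\kappa-1}{\kappa+1}$, substitution gives

$$\kappa(z)=0.943+0.138\,i,\qquad \operatorname{Im}J(z)=0.456,\qquad D=1.43,\qquad x\simeq1.03 .$$

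Within the errors of the pole, this is the extreme value $x=1$. That is natural, since the unitarized leading-order amplitude of Oller and Oset [15] has $x=1$.

The left-hand cut is not negligible in nature, so this number is only an illustration. The angle $\Theta$ of QCD is given exactly by (9), which we have not evaluated with measured phase shifts.

## 4. Summary

For an isoscalar scalar pole of any width, with any number of coupled channels, we have proved (18). Up to the left-hand cut term, which is explicit in (14) and (17), it says that

- either the width is small, or the mass is large, so that $x$ in (15) is small,
- or the $q\bar q$ content is close to that of the chiral partner of the pion, with $|Z_\sigma-Z_\chi|\le\sqrt{1-x}$.

Compared with [1], we find that

- the qualitative limit on $fg/M^2$ becomes the explicit bound (20),
- a light and broad scalar is forced to have a small $q\bar q$ content only when $Z_\chi$ is small, and otherwise its content is bounded from below,
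- the constants are optimal for every ratio $\Gamma/M$.

Optimality at finite width was shown in coupled-channel models that are unitary, analytic and stable but not crossing symmetric. Whether full crossing symmetry permits a stronger bound remains open.
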